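\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Higher order regionally proximal quotients]{The Structure of Higher Order Regionally Proximal Quotients for Minimal Actions of Arbitrary Groups}
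\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act minimally on a compact metric space $X$, and let
$\RP^{[d]}(X)$ be the regionally proximal relation of order $d$. Glasner,
Gutman and Ye asked for the structure of the quotient of $X$ by this relation.
We prove that the quotients are exactly the minimal systems $Y$ carrying a
compact group $\Gamma$ of homeomorphisms, normalized by $G$, such that every
orbit closure in $(Y\times Y)/\Gamma$ is a system of order at most $d-1$.
Equivalently, $Y$ is distal and an explicit normal subgroup of its enveloping
group consists of continuous maps. No assumption on $G$ is needed.

When $G$ is finitely generated, we show that $Y$ is an inverse limit of actions
on closed manifolds that fiber over equicontinuous systems with nilmanifold
fibers. This gives a noncommutative counterpart of the Host--Kra--Maass
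structure theorem.

Finally, for every $d\ge2$ we construct such a quotient which cannot be obtained
from an equicontinuous system and a system of finite order by joining and
taking a factor.
\end{abstract}

\maketitle

\section{Introduction}

Two points are regionally proximal if the acting group can bring arbitrarily
small perturbations of them arbitrarily close together. By a theorem of Ellis
and Gottschalk \cite{EG}, collapsing this relation produces the maximal
equicontinuous factor. The minimal systems obtained in this way are the
homogeneous spaces of compact groups. They are also the minimal systems whose
enveloping semigroup is a group of continuous maps \cite{Ellis,Aus}. Neither
description depends on the acting group.

Host, Kra and Maass \cite{HKM} introduced regionally proximal relations
$\RP^{[d]}$ of every order $d$. They proved that a minimal $\Z$-system on which
$\RP^{[d]}$ is trivial is an inverse limit of $d$-step nilsystems. Shao and Ye
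\cite{SY} showed that $\RP^{[d]}$ is an equivalence relation for all minimal
abelian actions. For $\Z$-actions the quotients were characterized through
their enveloping semigroups by Donoso \cite{Don} and Qiu and Zhao \cite{QZ}.
Algebraic descriptions of the relation itself were obtained by \'Alvarez and
Donoso \cite{AD} and, for all abelian groups, by \'Alvarez \cite{Alv}.

For general groups, Glasner, Gutman and Ye \cite{GGY} proposed two extensions of
the definition. The first, $\NRP^{[d]}$, is an equivalence relation on every
minimal system. Minimal systems on which it is trivial are said to have
\emph{order at most $d$}. They are nilspaces, and by a theorem of Gutman, Manners
and Varj\'u \cite{GMV} they are inverse limits of nilsystems when the group is
compactly generated. However, $\NRP^{[d]}$ only detects nilpotent quotients of
the group, and it collapses every minimal system of a perfect group to a point.
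The second extension, again written $\RP^{[d]}$, is the classical relation when
$d=1$, and its quotient retains the whole equicontinuous factor. Glasner, Gutman
and Ye observed that this quotient is distal, and posed the following problem
\cite[Question~10.6]{GGY}.

\begin{question}\label{q}
Let $(X,G)$ be a minimal system on which $\RP^{[d]}(X)$ is an equivalence
relation. What is the structure of $X/\RP^{[d]}(X)$?
\end{question}

We answer this for compact metric $X$ and every group $G$. Transitivity of the
relation plays no role, since we describe all factors that collapse it. For a
minimal distal system $Y$ with enveloping group $E(Y)$, put
\[
M_d(Y):=\{a\in E(Y):(a,e,\ldots,e)\in\overline{\cH^{[d]}}\},
\]
where $\cH^{[d]}\le G^{2^d}$ is the Host--Kra cube group and the closure is taken
in $E(Y)^{2^d}$. By convention, a system of order $0$ is a single point.

\begin{theorem}\label{thm:main}
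Let $G$ be a group, let $\pi:X\to Y$ be a factor map of minimal $G$-systems, and
let $d\ge1$. Then the five conditions below are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\pi(x)=\pi(x')$ for every $(x,x')\in\RP^{[d]}(X)$.
\item $\RP^{[d]}(Y)$ is the diagonal $\Delta$.
\item $Y$ is distal, and every element of $M_d(Y)$ is a continuous map.
\item There is a compact group $\Gamma$ of homeomorphisms of $Y$, normalized by
$G$, such that every orbit closure in $(Y\times Y)/\Gamma$ is a minimal system of
order at most $d-1$.
\item There is a factor map $q:Y\times Y\to W$ such that
$q^{-1}(q(\Delta))=\Delta$ and every orbit closure in $W$ is a minimal system of
order at most $d-1$.
\end{enumerate}
\end{theorem}

In (iv), $\Gamma$ acts diagonally. Since $M_1(Y)=E(Y)$, condition (iii) for $d=1$
is Ellis's criterion for equicontinuity. Condition (v) is the higher order form
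of the existence of an invariant metric.

The delicate implication is (v)$\Rightarrow$(ii). Condition (v) concerns one
orbit closure at a time, with no uniformity. A pair in $\RP^{[d]}(Y)$, on the
other hand, is witnessed by a limit of cubes taken from different orbit closures
in $Y\times Y$. These cubes approach the diagonal, and there is no reason for
their limit to be a cube of a single orbit closure.

We get around this with a Baire category argument that resembles
the phase transport argument of Liu
\cite[Theorem~3.5]{Liu}, which was devised for multivariate mean equicontinuity.
Liu decomposes a product system into joinings indexed by a compact phase. The
given configuration is not moved. Instead it is recreated in a joining whose
phase lies in a set of full measure on which the joinings are ergodic. We borrow
the indexing by phases, with the enveloping group as the space of phases and with category
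in place of Haar measure. The good phases are those at which the set of cubes
varies continuously. A pair $(x,y)\in\RP^{[d]}(Y)$ is transported from the
diagonal to a good phase, where it reappears as the pair
\[
\bigl((x,w),(y,w)\bigr)\in\NRP^{[d-1]}\bigl(\overline{G(x,w)}\bigr)
\]
inside one orbit closure; see Theorem~\ref{thm:realization}. Condition (v)
applies to this pair, and letting $w$ tend to $x$ gives $y=x$.

The proof also provides a canonical choice of $\Gamma$ and describes how $G$ acts
on it.

\begin{theorem}\label{thm:group}
Let $Y$ be a minimal $G$-system with $\RP^{[d]}(Y)=\Delta$. Then
$\Gamma:=M_d(Y)$ satisfies Theorem~\ref{thm:main}\textup{(iv)}, it contains the
image of the $d$-th term of the lower central series of $G$, and $Y/\Gamma$ is the
maximal factor of $Y$ of order at most $d-1$. Moreover, there are closed normal
subgroups
\[
\Gamma=\Gamma_0\ge\Gamma_1\ge\cdots\ge\Gamma_d=\Gamma_{d+1}=\cdots=\{e\},
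\qquad[\Gamma_i,\Gamma_j]\subseteq\Gamma_{i+j},
\]
normalized by $G$, such that $G$ acts equicontinuously by conjugation on each
$\Gamma_j/\Gamma_{j+1}$.
\end{theorem}

Thus one compact group separates $Y$ from a nilspace. For finitely generated
groups this leads to finite-dimensional models. Call a minimal $G$-system a
\emph{nilbundle system} if it has the form
\[
L\times_{L_0}Y_0:=(L\times Y_0)/\bigl((gh,y)\sim(g,hy),\ h\in L_0\bigr),
\]
where $G$ acts through a homomorphism to a Lie group $L$, the closed subgroup
$L_0$ contains a closed normal cocompact subgroup of $L$, and $Y_0$ is an
$L_0$-space which is a nilsystem for an open subgroup of finite index in $L_0$.
Such a system is a closed manifold. It fibers over the equicontinuous system
$L/L_0$, and the fibers are nilmanifolds.

\begin{theorem}\label{thm:fg}
Let $G$ be finitely generated and let $Y$ be a minimal $G$-system. Then
$\RP^{[d]}(Y)=\Delta$ if and only if $Y$ is the inverse limit of a sequence of
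nilbundle systems $Y_i$ whose Lie groups $L^i$ have compact normal subgroups
$\Gamma^i$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $L^i/\Gamma^i$ is nilpotent of class at most $d-1$;
\item every orbit closure in $(Y_i\times Y_i)/\Gamma^i$ is an inverse limit of
minimal $(d-1)$-step nilsystems.
\end{enumerate}
\end{theorem}

Equicontinuous systems and systems of order at most $d$ have trivial $\RP^{[d]}$,
and one might expect these two classes to generate all examples. Our last result
shows that they do not, even for metabelian groups.

\begin{theorem}\label{thm:example}
For every $d\ge2$ there is a minimal affine action of a finitely generated
metabelian group on $Y=\T^d$ such that
\[
\RP^{[d]}(Y)=\Delta\ne\RP^{[d-1]}(Y),\qquad
\NRP^{[k]}(Y)=Y\times Y\quad(k\ge1).
\]
This system is not a factor of any joining of an equicontinuous system with a
minimal system of finite order.
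\end{theorem}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:phase} constructs the group of limiting phases and proves the
realization theorem. Theorems~\ref{thm:main} and~\ref{thm:group} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:fg} in Section~\ref{sec:fg}.
Section~\ref{sec:examples} proves Theorem~\ref{thm:example} and shows that finite
generation is needed in Theorem~\ref{thm:fg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
A \emph{flow} is a compact Hausdorff space on which $G$ acts by homeomorphisms,
and a \emph{system} is a metrizable flow. We write $O(x)$ for the orbit closure of
$x$. Groups of homeomorphisms carry the uniform topology. For a group $A$ we put
$\gamma_0(A)=\gamma_1(A)=A$ and $\gamma_{j+1}(A)=[A,\gamma_j(A)]$. The identity
component of a topological group $A$ is $A^\circ$.

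\subsection{Enveloping semigroups}
Let $E(X)$ be the closure of the image of $G$ in $X^X$. The following facts can
be found in \cite{Aus}.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=2.8em]
\item Right multiplications in $E(X)$ are continuous. Closed invariant subsets of
$X^n$ and of $E(X)^n$ are invariant under $E(X)$.
\item A compact semigroup with continuous right multiplications contains an
idempotent. If $I$ is a minimal left ideal of $E(X)$ and $u\in I$ is idempotent,
then $pu=p$ for all $p\in I$, and $uI$ is a group.
\item $X$ is distal if and only if $E(X)$ is a group. In that case every closed
subsemigroup of $E(X)$ is a group. Moreover, $E(X)$ is a minimal flow, and it acts
transitively on each factor of this flow.
\item A factor map $X\to Y$ induces a continuous surjective homomorphism
$E(X)\to E(Y)$. If $X$ is minimal, every proximal pair of $Y$ is the image of a
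proximal pair of $X$.
\item A group of homeomorphisms of $X$ that is compact in the pointwise topology
is equicontinuous, and hence compact in the uniform topology \cite{Ellis}.
\end{enumerate}

\subsection{Cubes and regionally proximal relations}
Put $V_k=\{0,1\}^k$ and $X^{[k]}=X^{V_k}$, and denote the origin of $V_k$ by $0$.
The constant configuration with value $x$ is $x^{[k]}$. The configuration with
value $y$ at $0$ and $x$ elsewhere is $\langle y,x\rangle$. A \emph{face} of
codimension $j$ is obtained by fixing $j$ coordinates. For a face $F$ and a group
element $a$, let $[a]_F$ be equal to $a$ on $F$ and to the identity elsewhere. We
abbreviate $[a]_{\{0\}}$ to $[a]_0$.

The group $\cH^{[k]}\le G^{[k]}$ is generated by the elements $[g]_F$ with
$\codim F\le1$. It acts coordinatewise on $X^{[k]}$. Define
\[
C^{[k]}(X):=\overline{\{hx^{[k]}:h\in\cH^{[k]},\ x\in X\}},\qquad
R^{[k]}(X):=C^{[k]}(X\times X)\subseteq X^{[k]}\times X^{[k]}.
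\]
The two relations of \cite{GGY} are, for $k\ge1$,
\begin{align*}
\RP^{[k]}(X)&=\{(c_0,c'_0):(c,c')\in R^{[k]}(X),\ c_\epsilon=c'_\epsilon
\text{ for all }\epsilon\ne0\},\\
\NRP^{[k-1]}(X)&=\{(x,y):\langle y,x\rangle\in C^{[k]}(X)\}.
\end{align*}
In \cite{GGY} the first is defined with the face group, which consists of the
$h\in\cH^{[k]}$ with $h_0=e$. This makes no difference, because $\cH^{[k]}$ is the
product of the face group and the diagonal. Both relations are closed and
invariant, and equivariant continuous maps send each into its counterpart. Every
proximal pair belongs to $\RP^{[k]}(X)$ \cite[Lemma~A.5]{GGY}.

\subsection{Cubic families of groups}
A \emph{morphism} $\phi:V_l\to V_k$ is a map each of whose coordinates is a
constant, some $\epsilon_i$, or some $1-\epsilon_i$. A \emph{cubic family} over a
group $A$ is a sequence of subgroups $\bB^{[k]}\le A^{[k]}$, with $\bB^{[0]}=A$,
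such that $s\circ\phi\in\bB^{[l]}$ for all $s\in\bB^{[k]}$ and all morphisms
$\phi:V_l\to V_k$. The groups $\cH^{[k]}$ form such a family. The next lemma is
the usual Host--Kra factorization; compare \cite[Chapter~6]{HK}.

\begin{lemma}\label{lem:cubic}
Let $(\bB^{[k]})$ be a cubic family over $A$, and put
$B_k:=\{a:[a]_0\in\bB^{[k]}\}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The $B_k$ are decreasing normal subgroups, and $[B_i,B_j]\subseteq B_{i+j}$.
If $a\in B_{\codim F}$, then $[a]_F\in\bB^{[k]}$.
\item Every $s\in\bB^{[k]}$ is a product $\prod_F[a_F]_F$ with
$a_F\in B_{\codim F}$, where $F$ runs once through the faces containing $0$, in an
order that does not depend on $s$.
\item If $\Lambda\le A$, $s\in\bB^{[k]}$ and $s_\epsilon\in\Lambda$ for all
$\epsilon\ne0$, then $s_0\in B_k\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to a face gives $B_{k+1}\subseteq B_k$. If $\codim F=j$, there is a
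morphism $V_k\to V_j$ under which the preimage of $0$ is $F$. This gives the last
assertion of (a). In $V_{i+j}$ choose faces $F,F'$ of codimensions $i,j$ meeting
only in $0$. The commutator of $[a]_F$ and $[b]_{F'}$ is $[[a,b]]_0$, so
$[B_i,B_j]\subseteq B_{i+j}$. The case $i=0$ is normality.

For (b), process the vertices in order of nonincreasing weight $|\epsilon|$.
Suppose that $s$ is trivial at the vertices preceding $\epsilon$, and put
$a=s_\epsilon$. The restriction of $s$ to $\{\eta:\eta\ge\epsilon\}$ is $[a]_0$, so
$a\in B_{k-|\epsilon|}$. The face $F=\{\eta:\eta\le\epsilon\}$ has codimension
$k-|\epsilon|$ and contains no preceding vertex. Replace $s$ by $[a]_F^{-1}s$ and
continue. Under the hypothesis of (c), every coefficient except the last lies in
$\Lambda$, and the last lies in $B_k$.
\end{proof}

We also need the following standard fact \cite[Appendix~E]{GT},
\cite[Chapter~6]{HK}. Let $A=A_0\ge A_1\ge\cdots$ satisfy
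$[A_i,A_j]\subseteq A_{i+j}$, and let $\mathrm{HK}^{[k]}(A_\bullet)$ be generated
by all $[a]_F$ with $a\in A_{\codim F}$. Then
\begin{equation}\label{eq:HK}
[a]_0\in\mathrm{HK}^{[k]}(A_\bullet)\quad\Longleftrightarrow\quad a\in A_k.
\end{equation}
For the lower central series of $G$ this group is $\cH^{[k]}$.

\subsection{Nilsystems}
An \emph{$s$-step nilsystem} of a topological group $J$ is a space $N/\Lambda$,
where $N$ is an $s$-step nilpotent Lie group, $\Lambda$ is discrete and cocompact,
and $J$ acts through a continuous homomorphism $J\to N$. A minimal $s$-step
nilsystem has order at most $s$ \cite{GGY}.

\begin{theorem}[{\cite[Theorem~1.4]{GMV}}]\label{thm:GMV}
Suppose that $J$ has a dense subgroup generated by a compact set. Then every
minimal $J$-system of order at most $s$ is an inverse limit of $s$-step
nilsystems.
\end{theorem}

\begin{theorem}[\cite{Leib}]\label{thm:Leib}
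If $J$ has a finitely generated dense subgroup, then every orbit closure in a
nilsystem of $J$ is a minimal nilsystem of $J$.
\end{theorem}

\section{Phase groups and phase realization}\label{sec:phase}

If $Y$ is minimal and distal, the orbit closures in $Y\times Y$ are the images of
the graphs of the right translations of $E(Y)$. We regard the translating element
as the phase of the orbit closure. In this section we show that the limits of
phases along cubes form a group, and that this group determines $\RP^{[k]}$. We
then realize the relation inside a single orbit closure of generic phase.

\subsection{The group of limiting phases}
The construction is carried out for any minimal system $X$. It is a cubic version
of taking the closure of the diagonal in the $\tau$-topology of Furstenberg and
Ellis; see \cite{AD,Alv} for related uses of that topology.

Fix a minimal left ideal $I\subseteq E(X)$ and an idempotent $u\in I$, and put
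$\cG=uI$. Let $\bS^{[k]}$ be the closure of the image of $\cH^{[k]}$ in
$E(X)^{[k]}$. It is a compact semigroup containing the constant configurations.
Define
\begin{align*}
\cR^{[k]}&:=\overline{\{(hu^{[k]},ht^{[k]}):h\in\cH^{[k]},\ t\in\cG\}}
\subseteq I^{[k]}\times I^{[k]},\\
\bC^{[k]}&:=\bS^{[k]}\cap\cG^{[k]},\qquad
\bD^{[k]}:=\{s\in\cG^{[k]}:(u^{[k]},s)\in\cR^{[k]}\}.
\end{align*}

\begin{lemma}\label{lem:group}
The sets $\bC^{[k]}$ and $\bD^{[k]}$ form cubic families over $\cG$, and
$\bD^{[k]}\subseteq\bC^{[k]}$. The relation $\cR^{[k]}$ is symmetric, is contained
in $\bS^{[k]}\times\bS^{[k]}$, and is invariant under simultaneous left
multiplication by $\bS^{[k]}$.
\end{lemma}

\begin{proof}
We omit the superscript $[k]$, also on constant configurations. The relation $\cR$
is closed and $\cH$-invariant, so it is $\bS$-invariant. It is plainly contained
in $\bS\times\bS$. For $t_1,t_2\in\cG$ it contains
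$(ht_1,ht_2)=ht_1(u,t_1^{-1}t_2)$, and so it is the closure of the set of these
pairs. Hence it is symmetric, and it is preserved when either coordinate is
multiplied on the right by a constant $t\in\cG$.

Let $s\in\bC$. The compact semigroup $\bS s$ contains an idempotent $\sigma s$,
whose coordinates are idempotents of $I$. By (E2), $(u\sigma u)s=u\sigma s=u$.
Since $u\sigma u\in\bC$, the semigroup $\bC$ is a group.

Let $s\in\bD$. Multiplying $(s,u)\in\cR$ on the left by $s^{-1}\in\bC$ gives
$s^{-1}\in\bD$. For $t\in\cG$ we have $(t^{-1},s)\in\cR$, and left multiplication
by $ht$ gives $(hu,hts)\in\cR$. Thus the continuous map $(b,b')\mapsto(b,b's)$
sends a dense subset of $\cR$ into $\cR$, and therefore preserves $\cR$. It follows
that $s's\in\bD$ for every $s'\in\bD$. So $\bD$ is a group. Stability under
morphisms is inherited from the groups $\cH^{[k]}$.
\end{proof}

Put
\[
N_k(X):=\{a\in\cG:[a]_0\in\bD^{[k]}\}.
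\]

\subsection{Distal systems and distal factors}
Let $Y$ be minimal and distal, and write $E=E(Y)$. Then $I=\cG=E$ and
$\bC^{[k]}=\bS^{[k]}$. Lemma~\ref{lem:group} and its proof give
\begin{equation}\label{eq:R}
\cR^{[k]}=R^{[k]}(E)=\{(c,cs):c\in\bC^{[k]},\ s\in\bD^{[k]}\}.
\end{equation}
The groups $N_k=N_k(Y)$ and $M_k=M_k(Y)=\{a:[a]_0\in\bC^{[k]}\}$ are closed and
normal in $E$. We have $[p]_F\in\bC^{[k]}$ for all $p\in E$ when $\codim F\le1$. In
particular $M_1=E$, and Lemma~\ref{lem:cubic}(a) yields
\begin{equation}\label{eq:filtration}
\gamma_k(E)\subseteq M_k,\qquad[N_i,N_j]\subseteq N_{i+j}.
\end{equation}

\begin{proposition}\label{prop:orbits}
Let $Y'$ be a factor of the flow $E$, and let $k\ge1$. Then
\[
\RP^{[k]}(Y')=\{(x,ax):x\in Y',\ a\in N_k\},\qquad
\NRP^{[k-1]}(Y')=\{(x,ax):x\in Y',\ a\in M_k\}.
\]
Moreover, if $(x,y)\in\RP^{[k]}(Y')$, then
\begin{equation}\label{eq:transport}
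(\langle y,x\rangle,w^{[k]})\in R^{[k]}(Y')\qquad\text{for every }w\in Y'.
\end{equation}
\end{proposition}

\begin{proof}
For $x,w\in Y'$, the map $(p,p')\mapsto(px,p'w)$ is a factor map from $E\times E$
onto $Y'\times Y'$. It therefore sends $\cR^{[k]}$ onto $R^{[k]}(Y')$. If
$a\in N_k$, the image of $([a]_0,e^{[k]})$ is $(\langle ax,x\rangle,w^{[k]})$.
Taking $w=x$ gives $(x,ax)\in\RP^{[k]}(Y')$.

Conversely, let $(x,y)\in\RP^{[k]}(Y')$, and let $\Lambda$ be the stabilizer of $x$
in $E$. By \eqref{eq:R}, there are $c\in\bC^{[k]}$ and $s\in\bD^{[k]}$ with
$c_0x=x$, $c_0s_0x=y$, and $s_\epsilon\in\Lambda$ for $\epsilon\ne0$.
Lemma~\ref{lem:cubic}(c) gives $s_0\in N_k\Lambda$. Since $N_k$ is normal,
$y\in N_kx$. This proves the first formula and \eqref{eq:transport}.

For the second formula, note that $C^{[k]}(Y')=\bC^{[k]}x^{[k]}$, and apply
Lemma~\ref{lem:cubic}(c) to the family $(\bC^{[k]})$.
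\end{proof}

The group $E$ acts faithfully on $Y$. Hence $\RP^{[k]}(Y)=\Delta$ if and only if
$N_k=\{e\}$, and $Y$ has order at most $k-1$ if and only if $M_k=\{e\}$. Both
properties pass to factors.

\begin{proposition}\label{prop:lift}
Let $\pi:X\to Y$ be a factor map of minimal systems, with $Y$ distal. Then
$(\pi\times\pi)(\RP^{[k]}(X))=\RP^{[k]}(Y)$.
\end{proposition}

\begin{proof}
The homomorphism $\theta:E(X)\to E(Y)$ sends $u$ to $e$ and $\cG$ onto $E(Y)$. So it
sends the relation $\cR^{[k]}$ of $X$ onto that of $Y$. Given $a\in N_k(Y)$, choose
a preimage $(b,b')\in\cR^{[k]}$ of $(e^{[k]},[a]_0)$. Then $ub\in\bC^{[k]}$, and
left multiplication by $(ub)^{-1}u$ shows that $s:=(ub)^{-1}ub'$ belongs to
$\bD^{[k]}$. Also $\theta(s)=[a]_0$. By Lemma~\ref{lem:cubic}(c) with
$\Lambda=\cG\cap\ker\theta$, there is $\tilde a\in N_k(X)$ with
$\theta(\tilde a)=a$.

Evaluating $(u^{[k]},[\tilde a]_0)\in\cR^{[k]}$ at $x\in X$ gives
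$(ux,\tilde ax)\in\RP^{[k]}(X)$. This pair projects to $(\pi(x),a\pi(x))$. By
Proposition~\ref{prop:orbits}, every pair in $\RP^{[k]}(Y)$ has that form.
\end{proof}

\subsection{Realization at a generic phase}
Formula \eqref{eq:transport} allows the phase to be chosen freely. We now choose it
where the cubes vary continuously. The semicontinuity argument is familiar from
topological ergodic decompositions \cite{AG}.

\begin{theorem}\label{thm:realization}
Let $Y$ be a minimal distal system and let $k\ge1$. There is a dense $G_\delta$ set
$\Omega\subseteq Y\times Y$ such that, whenever $(x,w)\in\Omega$ and
$(x,y)\in\RP^{[k]}(Y)$,
\[
(y,w)\in O(x,w)\qquad\text{and}\qquad
\bigl((x,w),(y,w)\bigr)\in\NRP^{[k-1]}(O(x,w)).
\]
\end{theorem}

\begin{proof}
For $z\in Y\times Y$ put
\[
\Phi(z):=\overline{\cH^{[k]}z^{[k]}}=C^{[k]}(O(z)).
\]
This is a lower semicontinuous map into the closed subsets of a compact metric
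space. By Fort's theorem \cite{Fort}, its points of continuity form a dense
$G_\delta$ set $\Omega$.

Let $z\in\Omega$, and let $b\in C^{[k]}(Y\times Y)$ satisfy $b_\epsilon=z$ for some
vertex $\epsilon$. Write $b=\lim h_nz_n^{[k]}$ with $h_n\in\cH^{[k]}$, and put
$z'_n=(h_n)_\epsilon z_n$. Then $z'_n\to z$ and
$h_nz_n^{[k]}\in\Phi(z_n)=\Phi(z'_n)$. Continuity at $z$ gives $b\in\Phi(z)$.

Now take $z=(x,w)$. By \eqref{eq:transport}, the configuration
$b=\langle(y,w),(x,w)\rangle$ lies in $C^{[k]}(Y\times Y)$. It has a vertex equal to
$z$ because $k\ge1$. Hence $b\in C^{[k]}(O(x,w))$, which is the assertion.
\end{proof}

\section{The structure group and proof of the main theorem}\label{sec:main}

We first extract a compact group from the triviality of $\RP^{[d]}$. We then obtain
the converse from Theorem~\ref{thm:realization}, and finally we study the action of
$G$ on the compact group.

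\subsection{Trivial regional proximality gives a compact group}

\begin{proposition}\label{prop:forward}
If $Y$ is minimal and $\RP^{[d]}(Y)=\Delta$, then $Y$ is distal and $M_d(Y)$ is an
equicontinuous family of maps.
\end{proposition}

\begin{proof}
Proximal pairs lie in $\RP^{[d]}(Y)$, so $Y$ is distal. The closed
$\cH^{[d]}$-invariant set $R^{[d]}(Y)$ is invariant under $\bC^{[d]}$. Applying
$[a]_0$ to a pair of constant configurations, we get
\[
(\langle ax,x\rangle,\langle ax',x'\rangle)\in R^{[d]}(Y)
\qquad(a\in M_d,\ x,x'\in Y).
\]
If $M_d$ is not equicontinuous, there are $a_n\in M_d$ and sequences
$x_n,x'_n\to x$ such that $a_nx_n\to y$ and $a_nx'_n\to y'\ne y$. In the limit,
$(\langle y,x\rangle,\langle y',x\rangle)\in R^{[d]}(Y)$. Thus
$(y,y')\in\RP^{[d]}(Y)$, a contradiction.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{prop:converse}
If a minimal system $Y$ satisfies Theorem~\ref{thm:main}\textup{(v)}, then
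$\RP^{[d]}(Y)=\Delta$.
\end{proposition}

\begin{proof}
If $(x,y)$ is proximal, the minimal set $O(q(x,y))$ meets the closed invariant set
$q(\Delta)$. It is then contained in $q(\Delta)$, and $x=y$. So $Y$ is distal.

Let $\Omega$ be given by Theorem~\ref{thm:realization} with $k=d$. By the
Kuratowski--Ulam theorem, there is $x\in Y$ for which
$\Omega_x=\{w:(x,w)\in\Omega\}$ is dense. Let $a\in N_d$ and put $y=ax$. For
$w\in\Omega_x$, the points $(x,w)$ and $(y,w)$ are $\NRP^{[d-1]}$-related in
$O(x,w)$. The map $q$ sends this orbit closure onto a system of order at most
$d-1$. Therefore
\[
q(y,w)=q(x,w)\qquad(w\in\Omega_x).
\]
By continuity the identity holds for all $w$. Taking $w=x$ gives
$q(y,x)\in q(\Delta)$, and so $y=x$.

Thus the normal subgroup $N_d$ fixes $x$. Since $E(Y)$ acts transitively and
faithfully, $N_d=\{e\}$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

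\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (ii)$\Rightarrow$(i) holds because $\pi\times\pi$ sends
$\RP^{[d]}(X)$ into $\RP^{[d]}(Y)$. If (i) holds, then $\pi$ identifies all proximal
pairs, so $Y$ is distal by (E4). Proposition~\ref{prop:lift} then gives (ii).

Proposition~\ref{prop:forward} gives (ii)$\Rightarrow$(iii). Assume (iii). By (E5),
$\Gamma=M_d$ is a compact group of homeomorphisms, and it is normalized by $G$ since
it is normal in $E(Y)$. Every orbit closure in $(Y\times Y)/\Gamma$ is a factor of
the flow $E(Y)$ on which $M_d$ acts trivially. By Proposition~\ref{prop:orbits} it
has order at most $d-1$. This is (iv).

Under (iv), the quotient map satisfies (v), because $\Delta$ is $\Gamma$-invariant.
Proposition~\ref{prop:converse} closes the cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}
Assume that $\RP^{[d]}(Y)=\Delta$, and put
\[
E=E(Y),\qquad\Gamma=M_d,\qquad\Gamma_j=\Gamma\cap N_j.
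\]
The $\Gamma_j$ are closed normal subgroups of $E$, with $\Gamma_0=\Gamma$ and
$\Gamma_d=\{e\}$. We call the compact groups $\Gamma_j/\Gamma_{j+1}$ the
\emph{layers}. By \eqref{eq:filtration}, the group $\Gamma_1$ is nilpotent and the
layers with $j\ge1$ are abelian.

\begin{lemma}\label{lem:layers}
For every $j\ge0$, the conjugation map
\[
E\times(\Gamma_j/\Gamma_{j+1})\to\Gamma_j/\Gamma_{j+1},\qquad
(p,a\Gamma_{j+1})\mapsto p^{-1}ap\,\Gamma_{j+1},
\]
is jointly continuous. In particular, $E$ acts on each layer through a compact
group of automorphisms.
\end{lemma}

\begin{proof}
Take nets $p_\alpha\to p$ in $E$ and $a_\alpha\to a$ in $\Gamma_j$. Put
$b_\alpha=p_\alpha^{-1}a_\alpha p_\alpha\in\Gamma_j$, and pass to a subnet along
which $b_\alpha\to b$. It suffices to prove that $p^{-1}ap\in b\Gamma_{j+1}$. Since
$a_\alpha\to a$ uniformly on $Y$,
\[
p_\alpha b_\alpha=a_\alpha p_\alpha\to ap.
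\]

As $b^{-1}b_\alpha\in N_j$, formula \eqref{eq:R} gives
$(b^{[j]},\langle b_\alpha,b\rangle)\in\cR^{[j]}$. Place a copy of this pair on each
half of $V_{j+1}=V_j\times\{0,1\}$, and multiply on the left by $[p_\alpha]_F$, where
$F=V_j\times\{0\}$. We obtain
\[
\Bigl(\bigl((p_\alpha b)^{[j]},b^{[j]}\bigr),\
\bigl(\langle p_\alpha b_\alpha,p_\alpha b\rangle,\langle b_\alpha,b\rangle\bigr)\Bigr)
\in\cR^{[j+1]}.
\]
The two limiting configurations agree away from $0$, and their values at $0$ are
$pb$ and $ap$. By \eqref{eq:R}, $b^{-1}p^{-1}ap\in N_{j+1}$. This element also lies
in $\Gamma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We saw in the proof of Theorem~\ref{thm:main} that $M_d$ satisfies (iv). By
Proposition~\ref{prop:orbits}, $Y/\Gamma$ is the quotient of $Y$ by
$\NRP^{[d-1]}(Y)$ and has order at most $d-1$, so it is the maximal such factor. The
remaining assertions follow from \eqref{eq:filtration} and Lemma~\ref{lem:layers}.
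\end{proof}

\section{Manifold models for finitely generated groups}\label{sec:fg}

To prove Theorem~\ref{thm:fg}, we approximate $\Gamma$ equivariantly by Lie groups.
We then find a cocompact subgroup of $G\Gamma$ whose orbit closures have finite
order, so that Theorem~\ref{thm:GMV} applies to them.

\subsection{Two auxiliary results}
Call a closed normal subgroup of a compact group \emph{co-Lie} if the quotient is a
Lie group. Finite intersections of co-Lie subgroups are co-Lie.

\begin{lemma}\label{lem:coLie}
Let a finitely generated group $G$ act by automorphisms on a compact group $\Gamma$.
Suppose that $\Gamma=\Gamma_0\ge\cdots\ge\Gamma_n=\{e\}$ are closed normal
$G$-invariant subgroups, and that $G$ acts equicontinuously on each
$\Gamma_j/\Gamma_{j+1}$. Then every co-Lie subgroup $Q_0$ of $\Gamma$ contains a
$G$-invariant co-Lie subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $A=\Gamma_{n-1}$. The
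$G$-orbit of an irreducible character of $A$ is precompact in $C(A)$ and
orthonormal, hence finite. The group $A\cap Q_0$ is the kernel of a
finite-dimensional representation of $A$, so it has finitely many images under $G$.
Their intersection is $G$-invariant, normal in $\Gamma$, contained in $Q_0$, and
co-Lie in $A$. After dividing by it we may assume that $A$ is a Lie group. Some
finite-dimensional representation of $\Gamma$ is then faithful on $A$, so after
shrinking $Q_0$ we may also assume that $Q_0\cap A=\{e\}$.

Let $\Sigma\ni e$ be a finite generating set of $G$, and put
$Q_1=\bigcap_{\sigma\in\Sigma}\sigma(Q_0)$. The induction hypothesis for $\Gamma/A$
gives a $G$-invariant co-Lie subgroup $Q$ with $A\subseteq Q\subseteq Q_1A$. Put
$P=Q\cap Q_1$, so that $Q=PA$. For $\sigma\in\Sigma$, the group $Q\cap\sigma(Q_0)$
contains $P$ and meets $A$ trivially. It is therefore equal to $P$. In particular
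$P=Q\cap Q_0$, and $\sigma(P)=Q\cap\sigma(Q_0)=P$ for all $\sigma\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem:finiteorder}
Let $Y$ be a minimal system of any group, with $\RP^{[d]}(Y)=\Delta$. If $E(Y)$ is
nilpotent, then $Y$ has finite order.
\end{lemma}

\begin{proof}
Identify the acting group $G$ with its image in $E=E(Y)$. Suppose that
$\gamma_{n+1}(E)=\{e\}$, and put $r=n+d$ and $m=nr+1$. By Lemma~\ref{lem:cubic}(b)
and \eqref{eq:HK}, there is a fixed list $F_1,\ldots,F_l$ of faces of $V_m$, of
codimension at most $n$, such that every $h\in\cH^{[m]}$ is a product
\[
h=[g_1]_{F_1}\cdots[g_l]_{F_l}
\]
whose factors lie in $\cH^{[m]}$. The partial products $b^0=e^{[m]},b^1,\ldots,b^l=h$
satisfy
\begin{equation}\label{eq:chain}
b^{i-1}=b^i\text{ outside }F_i,\qquad
(b^{i-1}|_{F_i},b^i|_{F_i})\in\cR^{[\dim F_i]}.
\end{equation}
Indeed, on $F_i$ the two configurations differ by a constant right translation.

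The conditions \eqref{eq:chain} are closed. By compactness, every $c\in\bC^{[m]}$ is
the last term of such a chain starting at $e^{[m]}$. By \eqref{eq:R},
$c=s_1\cdots s_l$, where $s_i$ is trivial outside $F_i$ and
$s_i|_{F_i}\in\bD^{[\dim F_i]}$. Since $N_d=\{e\}$, Lemma~\ref{lem:cubic}(b) writes
each $s_i$ as a product of elements $[a]_F$ with $a\in E$ and $\codim F\le r$.

Now put $A_j=\gamma_{\lceil j/r\rceil}(E)$. Then $[A_i,A_j]\subseteq A_{i+j}$,
$A_r=E$ and $A_m=\{e\}$. We have shown that
$\bC^{[m]}\subseteq\mathrm{HK}^{[m]}(A_\bullet)$. By \eqref{eq:HK}, $M_m=\{e\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fg}}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
If $Y$ is an inverse limit as in the statement, then $\RP^{[d]}(Y_i)=\Delta$ for
every $i$ by Theorem~\ref{thm:main}. Hence $\RP^{[d]}(Y)=\Delta$.

Conversely, assume that $\RP^{[d]}(Y)=\Delta$. By Lemmas~\ref{lem:layers}
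and~\ref{lem:coLie}, there are $G$-invariant co-Lie subgroups $P_1\ge P_2\ge\cdots$
of $\Gamma=M_d(Y)$ with trivial intersection. The systems $Y/P_i$ are factors of
$Y$, and the diameters of the fibers of $Y\to Y/P_i$ tend to zero. Fix a base point
of $Y$, and denote it and all its images by $y_0$.

In Steps 1--3 we fix $i$. We write $Y$ for $Y/P_i$ and $E$ for its enveloping group,
and we write $\Gamma$ and $\Gamma_j$ for the images of the original groups in $E$.
Then $\RP^{[d]}(Y)=\Delta$, and $\Gamma$ is a compact Lie group of homeomorphisms,
normal in $E$ and containing $\gamma_d(E)$. The new layers are quotients of the old
ones, so Lemma~\ref{lem:layers} remains valid for them.

\smallskip\noindent\emph{Step 1: the fibration.}
Let $L\le E$ be generated by $\Gamma$ and the image of $G$. Declare $\Gamma$ to be an
open subgroup. Then $L$ is a compactly generated Lie group acting continuously on
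$Y$, and $L/\Gamma$ is nilpotent of class at most $d-1$. Let $Z$ be the closed normal
subgroup of $L$ consisting of the elements that act trivially on every layer.

For a compact Lie group $B$, the conjugations by elements of $B^\circ$ form an open
subgroup of $\Aut(B)$; see \cite{HM}. By Lemma~\ref{lem:layers}, a subgroup of finite
index in $L$ therefore acts trivially on the abelian layers, and acts on
$\Gamma/\Gamma_1$ through conjugations by $\Gamma^\circ$. The connected group
$\Gamma^\circ$ also acts trivially on the abelian layers, whose duals are discrete.
Hence $Z\Gamma^\circ$ has finite index in $L$, and $Z$ is cocompact.

The closure $\overline Z$ of $Z$ in $E$ is a group, so $Y_0:=\overline Zy_0$ is
$Z$-minimal. Let $L_0\supseteq Z$ be its stabilizer in $L$. Since $Z$ is normal, any
two translates of $Y_0$ are equal or disjoint. Since $Z$ is cocompact, their union is
compact, and so it is $Y$. Thus
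\[
Y=L\times_{L_0}Y_0.
\]

\smallskip\noindent\emph{Step 2: the fiber has finite order.}
Put $K=(L_0\cap\Gamma)^\circ$ and $J=KZ$. Then $J$ is closed and normal in $L_0$. It
has finite index in $L_0$, because $L_0\cap Z\Gamma^\circ=Z(L_0\cap\Gamma^\circ)$. We
claim that the enveloping group of $(Y_0,J)$ is nilpotent.

By Lemma~\ref{lem:layers}, $\overline Z$ acts trivially on every layer. Hence
$\gamma_{d+j}(\overline Z)\subseteq\Gamma_j$, and $\overline Z$ is nilpotent. The
connected semisimple group $S=[\Gamma^\circ,\Gamma^\circ]$ meets the nilpotent normal
subgroup $\Gamma_1$ in a finite group. For $z\in Z$, the continuous map
$s\mapsto[z,s]$ takes $S$ into $S\cap\Gamma_1$, so it is trivial. Thus $S$ commutes
with $Z$, and hence with $\overline Z$.

It follows that $[K,K]\subseteq S$ acts on $Y_0$ and centralizes the transitive group
$\overline Z$. The centralizer of a transitive permutation group is a subquotient of
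that group, so here it is nilpotent. Since $[K,K]$ is perfect, it acts trivially on
$Y_0$. Write $K=T[K,K]$, with $T$ a torus. The enveloping group of $(Y_0,J)$ is then
the restriction to $Y_0$ of the group $D:=\overline{TZ}=T\overline Z$. We have
\[
\gamma_d(D)\subseteq D\cap\Gamma=T(\overline Z\cap\Gamma).
\]
Modulo $\Gamma_1$, the right side commutes with both $T$ and $\overline Z$. So
$\gamma_{d+1}(D)\subseteq\Gamma_1$. As $D$ acts trivially on the remaining layers,
$\gamma_{2d}(D)=\{e\}$. This proves the claim.

The cube group of $J$ is contained in $\bC^{[d]}$, which preserves $R^{[d]}(Y)$.
Therefore the relation $\RP^{[d]}$ of $(Y_0,J)$ is contained in
$\RP^{[d]}(Y)=\Delta$. By Lemma~\ref{lem:finiteorder}, $(Y_0,J)$ has finite order.

\smallskip\noindent\emph{Step 3: a nilbundle factor.}
The Lie group $J$ is closed and cocompact in $L$. It is thus compactly generated, and
it has a finitely generated dense subgroup. By Theorem~\ref{thm:GMV}, there are
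$J$-equivariant continuous maps $\varphi$ from $Y_0$ to nilsystems with arbitrarily
small fibers. Given such a map, let $g_1=e,g_2,\ldots,g_n$ represent the cosets of
$J$ in $L_0$, and put
\[
\Psi(y)=(\varphi(g_1y),\ldots,\varphi(g_ny)).
\]
Let $h\in J$ act on the $t$-th coordinate as $g_thg_t^{-1}$. Then $\Psi$ is
$J$-equivariant, and $Y'_0:=\Psi(Y_0)$ is a nilsystem of $J$ by
Theorem~\ref{thm:Leib}. Moreover, $\Psi(y)=\Psi(y')$ if and only if
$\varphi(gy)=\varphi(gy')$ for all $g\in L_0$. So the action of $L_0$ descends to
$Y'_0$, and
\[
Y':=L\times_{L_0}Y'_0
\]
is a nilbundle system and a factor of $Y$. The fibers of $Y\to Y'$ are translates of
fibers of $\Psi$ by elements of a fixed compact subset of $L$. They are therefore
uniformly small when the fibers of $\varphi$ are small enough.

Property (a) was noted in Step 1. The system $(Y'\times Y')/\Gamma$ is a factor of the
system in Theorem~\ref{thm:main}(iv), so its orbit closures have order at most $d-1$.
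Theorem~\ref{thm:GMV} gives (b).

\smallskip\noindent\emph{Step 4: the inverse sequence.}
Return to the original $Y$, and mark the objects built from $Y/P_i$ with a superscript
$i$. The layers at stage $i-1$ are quotients of those at stage $i$. Hence the natural
homomorphism $L^i\to L^{i-1}$ sends $Z^i$ into $Z^{i-1}$, and $Y_0^i$ is mapped into
$Y_0^{i-1}$. Consequently $L_0^i$, $K^i$ and $J^i$ are mapped into $L_0^{i-1}$,
$K^{i-1}$ and $J^{i-1}$.

Suppose that the nilbundle factor $Y_{i-1}$ has been chosen. The map
$Y/P_i\to Y_{i-1}$ restricts to a $J^i$-equivariant map from $Y_0^i$ to a nilsystem of
$J^i$. Include this map as an additional coordinate of $\varphi$ in Step 3. The
resulting factor $Y_i$ is then an extension of $Y_{i-1}$. We choose the other
coordinate of $\varphi$ with fibers so small that the diameters of the fibers of
$Y\to Y_i$ tend to zero. Then $Y=\varprojlim Y_i$.
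\end{proof}

\section{Realization and sharpness}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:example}}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix an irrational $\alpha$, let $A$ be the image of $\alpha\Z^d$ in $Y=\T^d$, and put
\[
U(x_1,\ldots,x_d)=(x_1,x_2+x_1,\ldots,x_d+x_{d-1}).
\]
Let $G$ be generated by $U$, by $-\mathrm{id}$, and by the translations $\tau_v$ with
$v\in A$. This group is finitely generated and metabelian. It acts minimally because
$A$ is dense.

The compact group $\Gamma=\{x\mapsto\pm x+v:v\in\T^d\}$ is normalized by $G$. Taking
differences identifies $(Y\times Y)/\Gamma$ with $\T^d/\{\pm1\}$, on which $G$ acts
through the powers of $U$. On each set $\{v_1\}\times\T^{d-1}$, the map $U$ is a
unipotent affine map and defines a $(d-1)$-step nilsystem. So
Theorem~\ref{thm:main}(iv) holds, and $\RP^{[d]}(Y)=\Delta$.

For $n\ge1$ consider the real polynomial
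\[
f_n(t)=\frac12\prod_{k=1}^{d-1}\Bigl(1-\frac t{kn}\Bigr),
\]
and write $\partial f(t)=f(t+1)-f(t)$. Put
$v_n=(\partial^{d-1}f_n(0),\ldots,\partial f_n(0),f_n(0))\in\T^d$. Then
\[
U^mv_n=(\partial^{d-1}f_n(m),\ldots,\partial f_n(m),f_n(m)),
\]
and $\partial^jf_n(m)=O(n^{-j})$ for $|m|\le dn$. Hence $v_n\to v:=(0,\ldots,0,\frac12)$,
while $U^{kn}v_n\to0$ for $1\le k\le d-1$. Applying
$(U^{n|\epsilon|})_\epsilon\in\cH^{[d-1]}$ to the pair $(0,v_n)$ shows that
$(0,v)\in\RP^{[d-1]}(Y)$.

Commutators with $-\mathrm{id}$ show that $\gamma_{k+1}(G)$ contains the translations
by the dense group $2^kA$. By \eqref{eq:filtration}, the closed group $M_{k+1}$ is
transitive. So $\NRP^{[k]}(Y)=Y\times Y$.

Finally, suppose that $Y$ is a factor of a closed invariant set
$X\subseteq X_1\times X_2$, where $X_1$ is equicontinuous and $X_2$ is minimal of order
at most $k$. By \eqref{eq:HK}, the group $\gamma_{k+1}(G)$ acts trivially on $X_2$. Let
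$g\in\gamma_{k+1}(G)$ be the translation by $(2^k\alpha,0,\ldots,0)$. Give $X_1$ an
invariant metric, and choose $m_i\ge1$ such that $g^{m_i}$ tends uniformly to the
identity on $X_1$. For any integers $n_i$, the elements $U^{n_i}g^{m_i}U^{-n_i}$ then
tend uniformly to the identity on $X$, and hence on $Y$. But they are translations
with second coordinate $2^km_in_i\alpha$, and the $n_i$ can be chosen so that this
coordinate tends to $\frac12$. This is a contradiction.
\end{proof}

\begin{remark}
In this example $Y/\Gamma$ is a point for every $d$. So the condition on
$(Y\times Y)/\Gamma$ in Theorem~\ref{thm:main}(iv) cannot be replaced by the same
condition on $Y/\Gamma$.
\end{remark}

\subsection{The role of finite generation}

\begin{proposition}
There are a countable $2$-step nilpotent group $G$ and a minimal $G$-system $Y$ with
$\RP^{[2]}(Y)=\Delta$ which is not an inverse limit of actions on closed manifolds.
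\end{proposition}

\begin{proof}
Let $Y=\mathbb F_2^{\mathbb N}\times\mathbb F_2$. Let $G$ be generated by the finitely
supported translations and by the maps $\chi_i(x,z)=(x,z+x_i)$. The action is minimal.
Let $\Gamma$ be generated by $(x,z)\mapsto(x,z+1)$. Then $(Y\times Y)/\Gamma$ has
coordinates $(x,x',z+z')$. The function $x+x'$ is invariant, and on each of its level
sets $G$ acts by translations of a compact abelian group. By Theorem~\ref{thm:main},
$\RP^{[2]}(Y)=\Delta$.

Factor maps of minimal distal systems are open \cite{Aus}, so every factor of $Y$ is
zero-dimensional. A manifold factor is therefore finite, and an inverse limit of such
factors is equicontinuous. The maps $\chi_i$ show that $Y$ is not equicontinuous.
\end{proof}

\end{document}
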